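\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\add}{\operatorname{\mathsf{add}}}
\newcommand{\thick}{\operatorname{\mathsf{thick}}}
\newcommand{\per}{\operatorname{\mathsf{per}}}
\newcommand{\modu}{\operatorname{mod}}
\newcommand{\proj}{\operatorname{proj}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
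\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\bE}{\mathbf E}
\newcommand{\bF}{\mathbf F}
\newcommand{\bG}{\mathbf G}
\newcommand{\bH}{\mathbf H}
\newcommand{\bU}{\mathbf U}
\newcommand{\bX}{\mathbf X}
\newcommand{\bY}{\mathbf Y}

\begin{document}

\title{Stable transitivity of silting mutation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 {\em Mathematics Subject Classification.} 16E35, 16E45, 18G80}

\begin{abstract}
Iterated silting mutation does not in general reach all silting complexes over a finite dimensional algebra. We show that it does, for every algebra, once vertices may be added. Given a silting complex $T$ over $A$, we construct a quasi-hereditary algebra $B$ with $eBe=A$ such that $T$ is a summand of a silting complex obtained from $B$ by finitely many irreducible mutations. We prove the analogous statement for the braid group action on exceptional sequences. Finally we show that the added summands can be returned to their original position if $A$ is quasi-hereditary and $T$ comes from a product of spherical twists and commutators in the derived Picard group.
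\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Aihara and Iyama \cite{AI} introduced silting mutation as a replacement for tilting mutation which can be performed at every summand. They hoped that it would produce a large supply of silting objects, and asked for which finite dimensional algebras $A$ it produces all of them \cite[Question 1.1]{AI}. Irreducible mutation is transitive for local, hereditary and canonical algebras \cite{AI}, and for representation-finite symmetric algebras \cite{A}.

In general it is not. A first example is due to Aihara, Grant and Iyama (see \cite{AI,D}), and Dugas \cite{D} found algebras with infinitely many orbits even under reducible mutations. Exceptional sequences have had a parallel history. The transitivity of the braid group action conjectured by Bondal and Polishchuk was disproved by Chang, Haiden and Schroll \cite{CHS}, and for smooth projective varieties by Nordskova \cite{N}.

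Elementary moves which are not transitive sometimes become so after stabilization, as happens for Nielsen moves on generating sets of a group. For algebras, stabilization should mean adding vertices. If $B$ is an algebra with an idempotent $e$ such that $eBe=A$, then $-\otimes_AeB$ identifies $\mathsf K^{\rm b}(\proj A)$ with a thick subcategory of $\mathsf K^{\rm b}(\proj B)$. This leads to the following question.

\begin{question}
Can every silting complex over $A$ be reached by mutation inside $\mathsf K^{\rm b}(\proj B)$, for a suitable algebra $B$ with $eBe=A$?
\end{question}

Our main result, proved in Section \ref{sec:main}, gives a positive answer with no assumption on the algebra or the complex. The base field is algebraically closed throughout.

\begin{theorem}\label{main}
Let $A$ be a finite dimensional algebra and let $T_1,\ldots,T_r$ be silting objects in $\mathsf K^{\rm b}(\proj A)$. Then there exist a finite dimensional quasi-hereditary algebra $B$ and an idempotent $e$ with $eBe=A$ such that each $T_i\otimes_AeB$ belongs to $\add M_i$ for a silting object $M_i$ obtained from $B$ by iterated irreducible mutation.

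If $A$ is quasi-hereditary, then $B$ can be chosen to be an iterated one-point extension of $A$.
\end{theorem}

In particular, every algebra derived equivalent to $A$ is obtained, up to Morita equivalence, by adding vertices, mutating at one vertex at a time, and deleting vertices. Also every length heart in $\mathsf D^{\rm b}(\modu A)$ is a Serre quotient of a heart reached by simple tilts (Corollary \ref{hearts}).

For exceptional sequences we obtain a stable form of the Bondal--Polishchuk conjecture. The categories below are proper and dg enhanced.

\begin{theorem}\label{main exc}
Let $\cE$ be a triangulated category with a full exceptional sequence $\bE$, and let $\bU$ be any exceptional sequence in $\cE$. Then $\cE$ is a thick subcategory of a category with full exceptional sequences $(\bE,\bG)$ and $(\bU,\bG')$ which are related by mutations and shifts.
\end{theorem}

Here $\bU$ need not be contained in any full exceptional sequence of $\cE$, so the examples of \cite{Ku,Kr} are covered. The situation is summarized in the following table.
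\[\begin{array}{|c||c|c|}
\hline
&\mbox{reaches everything}&\mbox{does so after adding vertices}\\ \hline\hline
\mbox{silting mutation}&\mbox{No \cite{D}}&\mbox{Yes (Theorem \ref{main})}\\ \hline
\mbox{exceptional mutation}&\mbox{No \cite{CHS,N}}&\mbox{Yes (Theorem \ref{main exc})}\\ \hline
\end{array}\]

One can ask for more, namely that the added summands be the same at both ends of the path. In Section \ref{sec:fixed} we prove the following.

\begin{theorem}\label{fixed}
Let $A$ be a quasi-hereditary algebra, and let $\Phi$ belong to the subgroup of its derived Picard group generated by spherical twists and commutators. Then there exist an iterated one-point extension $B$ of $A$ and $X\in\mathsf K^{\rm b}(\proj B)$ such that $B$, $A\oplus X$ and $\Phi(A)\oplus X$ are silting objects related by iterated irreducible mutation.
\end{theorem}

For instance, one new vertex joins all of the infinitely many orbits exhibited by Dugas (Example \ref{dugas}).

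These results have two limitations. They do not characterize the algebras for which mutation is transitive without stabilization, and the algebra $B$ depends on the given complexes. Moreover we do not know whether the conclusion of Theorem \ref{fixed} holds for every silting object in place of $\Phi(A)$.

The proofs use several known ideas. The comparison of silting objects with exceptional sequences comes from \cite[Section 3]{AI}. The quasi-hereditary algebras in Section \ref{sec:qh} go back to Auslander and Dlab--Ringel \cite{DR2}, and their dg versions to Kuznetsov--Lunts \cite{KL} and Orlov \cite{O2}. The treatment of spherical twists is a case of the periodicity found by Halpern-Leistner and Shipman \cite{HS}, and that of commutators imitates Whitehead's lemma in algebraic K-theory.

\medskip
\noindent
{\bf Notations }
Let $k$ be an algebraically closed field. By a \emph{category} we mean a pretriangulated dg category over $k$ whose homotopy category is idempotent complete, and in which
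$\Hom^*(X,Y):=\bigoplus_i\Hom(X,Y[i])$
is finite dimensional for all $X,Y$. We use the same letter for its homotopy category, which is Krull--Schmidt. Embeddings and equivalences of categories are understood at the dg level, up to quasi-equivalence. Modules are right modules. For a finite dimensional dg algebra $\Lambda$ we write $\per\Lambda$ for the category of perfect dg modules. For an ordinary algebra this is $\mathsf K^{\rm b}(\proj\Lambda)$.

An object $M$ of a category $\cT$ is \emph{silting} if $\Hom(M,M[>0])=0$ and $\thick M=\cT$. We identify silting objects with the same additive closure, and write $M\sim N$ if $M$ and $N$ are related by iterated irreducible mutation \cite[Section 2.4]{AI}.

We use the following facts on \emph{gluing} \cite[Section 4]{KL}, \cite[Section 3]{O1}. Given categories $\cA,\cB$ and a dg bimodule $W$ whose values have finite dimensional cohomology, there is a category generated by $\cA$ and $\cB$ in which $\Hom^*(\cB,\cA)=0$ and the morphism complexes from $\cA$ to $\cB$ are given by $W$. Any category generated by subcategories $\cA,\cB$ with $\Hom^*(\cB,\cA)=0$ is of this form. It is determined, together with the inclusions of $\cA$ and $\cB$, by the quasi-isomorphism class of $W$.

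\section{Silting objects and exceptional sequences}

\subsection{Comparison of the two mutations}

Let $\cT$ be a category. An object $X$ is \emph{exceptional} if $\Hom^*(X,X)=k$. A sequence $\bX=(X_1,\ldots,X_n)$ of exceptional objects is \emph{exceptional} if $\Hom^*(X_i,X_j)=0$ for $j<i$, and \emph{full} if moreover $\thick\bX=\cT$.

We recall some standard facts \cite{B}. The inclusion of $\thick\bX$ in $\cT$ has both adjoints. Hence each $Y\in\cT$ has functorial triangles
\[X'\to Y\to L_{\bX}Y\to X'[1],\qquad R_{\bX}Y\to Y\to X''\to R_{\bX}Y[1],\]
characterized by $X',X''\in\thick\bX$ and $\Hom^*(\bX,L_{\bX}Y)=0=\Hom^*(R_{\bX}Y,\bX)$. The functors $L_{\bX}$ and $R_{\bX}$ restrict to mutually inverse equivalences between the two orthogonal complements of $\thick\bX$. For a single object $X$ we have $L_XY=\cone(\Hom^*(X,Y)\otimes X\to Y)$.

A \emph{mutation} of an exceptional sequence replaces adjacent terms $(X,Y)$ by $(L_XY,X)$ or by $(Y,R_YX)$. We write $\bX\sim\bY$ if the two sequences are related by mutations and shifts of terms. For an exceptional sequence $(\bX,\bY)$ we have
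\begin{equation}\label{block}
(L_{\bX}\bY,\bX)\sim(\bX,\bY)\sim(\bY,R_{\bY}\bX).
\end{equation}
In particular, adjacent mutually orthogonal blocks can be interchanged.

If $\bX$ is full, then $\bigoplus_iX_i[\ell_i]$ is silting for $\ell_1\ll\cdots\ll\ell_n$, and any two silting objects of the form $\bigoplus_iX_i[\ell_i]$ are related by irreducible mutations \cite[Propositions 3.5 and 3.7]{AI}. We denote their equivalence class under $\sim$ by $[\bX]$.

\begin{lemma}\label{braid}
If $\bX$ and $\bY$ are full exceptional sequences with $\bX\sim\bY$, then $[\bX]=[\bY]$.
\end{lemma}

\begin{proof}
We may assume that $\bY$ arises by replacing $(X_i,X_{i+1})$ with $(L,X_i)$. Choose integers $\ell_1\ll\cdots\ll\ell_{i-1}\ll\ell\ll\ell_i\ll\cdots\ll\ell_n$ and put $D:=\bigoplus_{j\ne i+1}X_j[\ell_j]$. Then $D\oplus X_{i+1}[\ell_{i+1}]\in[\bX]$ and $D\oplus L[\ell]\in[\bY]$. The object $D$ is almost complete silting, and $\thick D$ is functorially finite since it is generated by an exceptional sequence. In this situation any two completions of $D$ are related by irreducible mutations \cite[Theorem 2.44]{AI}.
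\end{proof}

\begin{lemma}\label{lift}
Let $(\bX,\bY)$ be a full exceptional sequence in $\cT$, and let $Y=\bigoplus_jY_j[m_j]$ be a silting object of $\thick\bY$. Form the class $[\bX]$ in $\thick\bX$.
\begin{itemize}
\item[(a)] If $M$ is a silting object of $\cT$ with $Y\in\add M$ and $L_{\bY}M\in[\bX]$, then $M\in[\bX,\bY]$.
\item[(b)] If $N\in[\bX]$, then $N\oplus Y[m]\in[\bX,\bY]$ for all $m\gg0$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The functor $L_{\bY}:\cT\to\thick\bX$ is the quotient functor by $\thick Y$. By silting reduction \cite[Theorem 2.37 and Lemma 2.40]{AI}, it gives a bijection from the silting objects of $\cT$ containing $Y$ to those of $\thick\bX$, compatible with irreducible mutation at the summands outside $\add Y$. For $\ell_1\ll\cdots\ll\ell_n\ll0$, the object $M':=Y\oplus\bigoplus_iX_i[\ell_i]$ belongs to $[\bX,\bY]$, and $L_{\bY}M'\in[\bX]$. A path from $L_{\bY}M$ to $L_{\bY}M'$ lifts to a path from $M$ to $M'$.

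(b) We have $\Hom^*(Y,N)=0$, and $\Hom(N,Y[>m])=0$ for $m\gg0$. Thus $N\oplus Y[m]$ is silting, and (a) applies with $Y[m]$ in place of $Y$.
\end{proof}

\subsection{Quasi-hereditary dg algebras}\label{sec:qh}

In this subsection dg algebras are finite dimensional and concentrated in degrees $\le0$. Such a dg algebra $\Gamma$ is a silting object of $\per\Gamma$.

\begin{definition}\label{def qh}
We define \emph{quasi-hereditary} dg algebras inductively. The zero algebra is quasi-hereditary. A dg algebra $\Gamma\neq0$ is quasi-hereditary if there is an idempotent $0\neq\varepsilon\in\Gamma^0$ such that
\begin{itemize}
\item $S:=\varepsilon\Gamma\varepsilon$ is a semisimple algebra concentrated in degree $0$,
\item the multiplication $\Gamma\varepsilon\otimes_S\varepsilon\Gamma\to\Gamma$ is injective,
\item $\Gamma/\Gamma\varepsilon\Gamma$ is quasi-hereditary.
\end{itemize}
\end{definition}

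For ordinary algebras this is the usual notion, and it implies finite global dimension \cite{DR1}.

\begin{proposition}\label{qh}
If $\Gamma$ is a quasi-hereditary dg algebra, then $\Gamma\in[\bE]$ for some full exceptional sequence $\bE$ in $\per\Gamma$.
\end{proposition}

\begin{proof}
Let $\varepsilon$ be as above and put $\overline\Gamma:=\Gamma/\Gamma\varepsilon\Gamma$. Since $\Hom^*(\varepsilon\Gamma,\varepsilon\Gamma)=S$, the non-isomorphic indecomposable summands of $\varepsilon\Gamma$ form an exceptional sequence $\bY$ of mutually orthogonal objects. In the exact sequence
\[0\to\Gamma\varepsilon\otimes_S\varepsilon\Gamma\to\Gamma\to\overline\Gamma\to0,\]
the first term lies in $\thick\bY$, and $\overline\Gamma\varepsilon=0$. Thus $\overline\Gamma$ is a perfect $\Gamma$-module isomorphic to $L_{\bY}\Gamma$, and
\[\Hom^*_\Gamma(\overline\Gamma,\overline\Gamma)\simeq\Hom^*_\Gamma(\Gamma,\overline\Gamma)=H^*(\overline\Gamma).\]
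Hence restriction of scalars identifies $\per\overline\Gamma$ with $L_{\bY}(\per\Gamma)$. By induction, $\overline\Gamma\in[\bX]$ for a full exceptional sequence $\bX$ in $\per\overline\Gamma$. Lemma \ref{lift}(a) gives $\Gamma\in[\bX,\bY]$.
\end{proof}

The next construction is the Auslander algebra in the form used in \cite{KL}.

\begin{proposition}\label{auslander}
Let $\Lambda$ be a dg algebra with a nilpotent dg ideal $J$ such that $\Lambda/J$ is semisimple and concentrated in degree $0$. Then $\Lambda=e\Gamma e$ for a quasi-hereditary dg algebra $\Gamma$ and an idempotent $e\in\Gamma^0$. If $\Lambda$ is an ordinary algebra, then so is $\Gamma$.
\end{proposition}

\begin{proof}
For $N\ge0$, let $\Gamma_N$ be the dg algebra of $N\times N$ matrices with $(j,i)$-entry in
\[J^{\max(j-i,0)}/J^j,\qquad\mbox{where }J^0:=\Lambda.\]
Matrix multiplication is well defined since $J^{\max(l-j,0)}J^j\subset J^l$. For $N\geq1$ let $\varepsilon$ be the first diagonal idempotent, so that $S=\varepsilon\Gamma_N\varepsilon=\Lambda/J$. The $(j,i)$-component of $\Gamma_N\varepsilon\otimes_S\varepsilon\Gamma_N\to\Gamma_N$ is the inclusion
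\[J^{j-1}/J^j\subset J^{\max(j-i,0)}/J^j.\]
Its cokernel $J^{\max(j-i,0)}/J^{j-1}$ vanishes if $i=1$ or $j=1$, and is the $(j-1,i-1)$-entry of $\Gamma_{N-1}$ otherwise. Thus $\Gamma_N/\Gamma_N\varepsilon\Gamma_N\simeq\Gamma_{N-1}$, and $\Gamma_N$ is quasi-hereditary by induction. If $J^N=0$, then the last diagonal entry of $\Gamma_N$ is $\Lambda$.
\end{proof}

\begin{corollary}\label{embed}
Let $C$ be an ordinary finite dimensional algebra and $Z$ a silting object of $\per C$. Then there exist a category $\cF\supset\per C$, a full exceptional sequence $\bF$ in $\cF$ and $N\in[\bF]$ with $Z\in\add N$.
\end{corollary}

\begin{proof}
Represent $Z$ by a bounded complex of finitely generated projective modules with radical differential. Its dg endomorphism algebra is finite dimensional and has no cohomology in positive degrees. It is therefore quasi-isomorphic to its dg subalgebra $\Lambda$ consisting of the chain maps of degree $0$ and all maps of negative degree. Since $Z$ generates $\per C$, there is an equivalence $\per C\simeq\per\Lambda$ sending $Z$ to $\Lambda$ \cite{K}.

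The null-homotopic chain maps have radical components, so they form a nilpotent ideal of $\Lambda^0$. Hence $J:=\Lambda^{<0}\oplus\rad\Lambda^0$ is a nilpotent dg ideal with semisimple quotient. Take $\Gamma$ and $e$ as in Proposition \ref{auslander}. The fully faithful functor $-\otimes^{\mathbf L}_\Lambda e\Gamma$ embeds $\per\Lambda$ in $\cF:=\per\Gamma$ and sends $\Lambda$ to a summand of $N:=\Gamma$. Proposition \ref{qh} provides $\bF$.
\end{proof}

\section{Adding exceptional objects}

Let $\cE$ be a category with a full exceptional sequence $\bE$. An \emph{exceptional extension} of $\cE$ is a category $\cG\supset\cE$ with a full exceptional sequence of the form $(\bE,\bG)$.

\subsection{Exchanging exceptional sequences}

The category $\cF$ in Corollary \ref{embed} need not be an exceptional extension of $\per C$, and $\bF$ need not be related to any exceptional sequence in $\per C$. The following result repairs both defects.

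\begin{proposition}\label{exchange}
Let $\cE\subset\cF$ be categories with full exceptional sequences $\bE$ and $\bF$. Then there exist an exceptional extension $\cG$ of $\cE$ and a fully faithful triangle functor $d:\cF\to\cG$ with the following properties.
\begin{itemize}
\item[(a)] $dX\simeq X$ for all $X\in\cE$.
\item[(b)] $\cG$ has full exceptional sequences $(\bE,\bG)\sim(d\bF,\bG')$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\cG=\cG(\cE,\cF)$ be the glued category whose objects are the closed morphisms $G=(\varphi:Y\to X)$ of degree $0$ with $Y\in\cF$ and $X\in\cE$. The morphism complex from $G$ to $(Y'\to X')$ is the cocone of the natural map of complexes
\[\cF(Y,Y')\oplus\cF(X,X')\to\cF(Y,X').\]
For $X\in\cE$ and $Y\in\cF$ put
\[aX:=(0\to X),\qquad bY:=(Y\to0),\qquad cX:=(1:X\to X).\]
For $G=(\varphi:Y\to X)$ there is a triangle $aX\to G\to bY\to aX[1]$, and
\begin{align*}
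\Hom^*(G,aX')&\simeq\Hom^*(\cone\varphi,X'),\\
\Hom^*(G,bY')&\simeq\Hom^*(Y,Y'),\\
\Hom^*(G,cX')&\simeq\Hom^*(X,X').
\end{align*}
Thus $a,b,c$ are fully faithful, and we have
\begin{equation}\label{vanish}
\Hom^*(b\cF,c\cE)=\Hom^*(a\cE,b\cF)=\Hom^*(c\cE,a\cE)=0
\end{equation}
together with triangles
\begin{equation}\label{abc}
aX\to cX\to bX\to aX[1]\qquad(X\in\cE).
\end{equation}
It follows that $(c\bE,b\bF)$ is a full exceptional sequence in $\cG$.

Put $d:=R_{a\bE}\circ b$. This functor is fully faithful because $\Hom^*(a\cE,b\cF)=0$. By \eqref{vanish} and \eqref{abc}, we have $R_{b\bF}\,cX\simeq aX$ and $dX=R_{a\bE}\,bX\simeq cX$ for $X\in\cE$. Applying \eqref{block} three times gives
\begin{equation}\label{three}
(c\bE,b\bF)\sim(b\bF,a\bE)\sim(a\bE,d\bF)\sim(d\bF,R_{d\bF}\,a\bE).
\end{equation}
We obtain (a) and (b) by identifying $\cE$ with $c\cE$.
\end{proof}

The category $\cG(\cE,\cF)$ is glued from $c\cE$ and $b\cF$ along the bimodule $(X,Y)\mapsto\cF(X,Y)$. When $\cE=\cF$, we have $d\bF\simeq c\bF$, and \eqref{abc} shows that $R_{c\bF}\,aX\simeq bX[-1]$. So for any two full exceptional sequences $\bE,\bF$ of $\cE$, relation \eqref{three} becomes
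\begin{equation}\label{swap}
(c\bE,b\bF)\sim(c\bF,b\bE)\quad\mbox{in }\cG(\cE,\cE).
\end{equation}

\begin{proof}[Proof of Theorem \ref{main exc}]
Let $\cP:=\{X\in\cE\mid\Hom^*(X,\bU)=0\}$. Then $\cE$ is glued from $\thick\bU$ and $\cP$ along the bimodule $\cE(-,-)$. The subcategory of $\cG(\cE,\cE)$ generated by $c\bU$ and $b\cP$ is glued from the same data. Hence $\cE$ embeds in $\cF:=\thick(c\bU,b\bE)$ in such a way that $\bU$ goes to $c\bU$. The full exceptional sequence $\bF:=(c\bU,b\bE)$ of $\cF$ begins with the image of $\bU$, so the assertion follows from Proposition \ref{exchange}.
\end{proof}

\subsection{One-point extensions}

An exceptional extension need not have a tilting object. We now show that finitely many further objects turn it into the perfect category of an ordinary algebra, with control over the mutation class.

\begin{proposition}\label{realize}
Let $C$ be an ordinary quasi-hereditary algebra with $C\in[\bE]$, and let $\cG$ be an exceptional extension of $\per C$ with full exceptional sequence $(\bE,\bG)$. Then there exist an iterated one-point extension $B$ of $C$, an embedding $\cG\subset\per B$ extending the natural embedding of $\per C$, and a full exceptional sequence $(\bE,\bG,\bH)$ in $\per B$ such that $B\in[\bE,\bG,\bH]$.
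\end{proposition}

The \emph{one-point extension} of $C$ by $N\in\modu C$ is
$C[N]:=\left(\begin{smallmatrix}k&N\\0&C\end{smallmatrix}\right)$, where $N=0$ is allowed. It is quasi-hereditary, as one sees by taking the new idempotent as $\varepsilon$ in Definition \ref{def qh}. The new projective module $P$ has radical $N$. It is exceptional and satisfies $\Hom^*(P,\per C)=0$. Thus $(\bE,P)$ is a full exceptional sequence and $L_P(C[N])=C$. By Lemma \ref{lift}(a),
\begin{equation}\label{onepoint}
C\in[\bE]\quad\Longrightarrow\quad C[N]\in[\bE,P].
\end{equation}

For an iterated one-point extension $B$ of $C$, we write $(-)|_C:\per B\to\per C$ for multiplication by the unit of $C$. This is right adjoint to the natural embedding.

\begin{lemma}\label{one object}
Let $C$ and $\bE$ be as in Proposition \ref{realize}, and let $M\in\per C$. Then there exist an iterated one-point extension $B$ of $C$ and a full exceptional sequence $(\bE,G,\bH)$ in $\per B$ such that $G|_C\simeq M$ and $B\in[\bE,G,\bH]$.
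\end{lemma}

\begin{proof}
After a shift, the cohomology of $M$ lies in degrees $0,\ldots,\ell$. We use induction on $\ell$, for all $C$ at once. If $\ell=0$, then $B:=C[M]$ and $G:=P$ work by \eqref{onepoint}.

Let $\ell>0$. Embed $H^0(M)$ in an injective module $I\in\modu C$. Since $\Hom(M,I)=\Hom_C(H^0(M),I)$, the embedding is induced by a morphism $M\to I$. Let $C':=C[I]$, with new projective module $P\supset I$, and complete the composition $M\to I\to P$ to a triangle
\[M\to P\xrightarrow{u}M'\to M[1]\]
in $\per C'$. As $H^0(M)\to P$ is injective, the cohomology of $M'$ lies in degrees $0,\ldots,\ell-1$. By \eqref{onepoint} and induction, there exist an iterated one-point extension $B$ of $C'$ and a full exceptional sequence $(\bE,P,G',\bH')$ with $G'|_{C'}\simeq M'$ and $B\in[\bE,P,G',\bH']$.

Since $\Hom^*(P,M)=0$, the space $\Hom^*(P,G')=\Hom^*(P,M')$ has basis $u$. Therefore $(L_PG')|_{C'}\simeq\cone u\simeq M[1]$. Put $G:=(L_PG')[-1]$ and $\bH:=(P,\bH')$. Then $G|_C\simeq M$, and $B\in[\bE,G,\bH]$ by Lemma \ref{braid}.
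\end{proof}

\begin{proof}[Proof of Proposition \ref{realize}]
We use induction on the length of $\bG$, the case of length zero being trivial. Write $\bG=(\bG_0,G)$ and $\cG_0:=\thick(\bE,\bG_0)$. We may assume that $\cG_0\subset\per B_0$ and $B_0\in[\bE,\bG_0,\bH_0]$ for an iterated one-point extension $B_0$ of $C$.

The inclusion $\cG_0\subset\cG$ has a right adjoint, so the dg module $\cG(-,G)$ on $\cG_0$ is quasi-isomorphic to the one represented by some $M\in\cG_0$. Lemma \ref{one object}, applied to $B_0$ and $M$, gives an algebra $B$ with
\[B\in[\bE,\bG_0,\bH_0,\widetilde G,\bH_1]\quad\mbox{and}\quad\widetilde G|_{B_0}\simeq M.\]
Both $\cG$ and $\thick(\bE,\bG_0,\widetilde G)$ are glued from $\cG_0$ and $\per k$ along the module represented by $M$. Hence the embedding of $\cG_0$ extends to an embedding of $\cG$ sending $G$ to $\widetilde G$. Finally $\Hom^*(\bH_0,\widetilde G)=\Hom^*(\bH_0,M)=0$, because $M\in\cG_0$. Thus $\bH_0$ and $\widetilde G$ can be interchanged, and Lemma \ref{braid} gives $B\in[\bE,\bG,\bH_0,\bH_1]$.
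\end{proof}

\section{Stable transitivity for arbitrary algebras}\label{sec:main}

This section contains the proof of Theorem \ref{main}. We first treat one silting object over a quasi-hereditary algebra.

\begin{proposition}\label{qh case}
Let $C$ be an ordinary quasi-hereditary algebra and $Z$ a silting object of $\per C$. Then there exist an iterated one-point extension $B$ of $C$ and a silting object $M\sim B$ of $\per B$ with $Z\in\add M$.
\end{proposition}

\begin{proof}
By Proposition \ref{qh} we have $C\in[\bE]$ for some $\bE$. Take $\cF\supset\per C$ and $N\in[\bF]$ with $Z\in\add N$ as in Corollary \ref{embed}. Proposition \ref{exchange} gives an exceptional extension $\cG$ of $\per C$ and a fully faithful functor $d:\cF\to\cG$ such that
\[(\bE,\bG)\sim(d\bF,\bG')\quad\mbox{and}\quad Z\simeq dZ\in\add dN.\]
Embed $\cG$ in $\per B$ as in Proposition \ref{realize}. By Lemma \ref{braid},
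\[B\in[\bE,\bG,\bH]=[d\bF,\bG',\bH].\]
In $\thick d\bF$ we have $dN\in[d\bF]$. So Lemma \ref{lift}(b) shows that $[d\bF,\bG',\bH]$ contains a silting object of the form $M=dN\oplus Y$.
\end{proof}

For the general case we need the silting reduction of Iyama and Yang \cite[Theorem 3.7]{IY}, in the following form. Let $C$ be a finite dimensional algebra and let $U\in\per C$ satisfy $\Hom(U,U[>0])=0$. Then the quotient functor gives a bijection from the silting subcategories of $\per C$ containing $U$ to the silting subcategories of $\per C/\thick U$.

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{auslander} with $J=\rad A$, we have $A=eCe$ for an ordinary quasi-hereditary algebra $C$. If $A$ is quasi-hereditary, we take $C=A$. We regard $\per A$ as the subcategory $\thick(eC)$ of $\per C$.

The above bijection for $U=eC$ shows that $\per C/\per A$ has a silting subcategory. Since $\thick T_i=\per A$, the bijection for $U=T_i$ shows that $T_i$ lies in a silting subcategory of $\per C$. This subcategory has an additive generator by \cite[Proposition 2.20]{AI}. Thus $T_i\in\add Z_i$ for a silting object $Z_i$ of $\per C$. For $r=1$ the theorem now follows from Proposition \ref{qh case}.

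For general $r$, consider a one-point extension $C''$ of a quasi-hereditary algebra $C'$, with new projective module $P$. If $M$ is silting over $C'$, then $M\oplus P[m]$ is silting over $C''$ for $m\gg0$. If moreover $M\sim C'$, then $M\oplus P[m]\sim C''$ by Proposition \ref{qh}, Lemma \ref{lift}(b) and \eqref{onepoint}. So we can apply Proposition \ref{qh case} to completions of $Z_1,\ldots,Z_r$ one after another, and each step preserves what the earlier steps achieved.
\end{proof}

We record the meaning of the theorem for t-structures. By Koenig and Yang \cite{KY}, the hearts of bounded t-structures on $\mathsf D^{\rm b}(\modu A)$ which are length categories are exactly the subcategories
\[\cH_T:=\{X\mid\Hom(T,X[\neq0])=0\}\]
for silting objects $T$ of $\per A$. The functor $\Hom(T,-)$ is an equivalence $\cH_T\simeq\modu\End(T)$, and irreducible mutations of $T$ correspond to tilts of $\cH_T$ at simple objects.

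\begin{corollary}\label{hearts}
Let $\cH$ be a length heart of a bounded t-structure on $\mathsf D^{\rm b}(\modu A)$. Then there exist a quasi-hereditary algebra $B$ with $eBe=A$, and a heart $\cH'$ obtained from $\modu B$ by finitely many simple tilts, such that $X\mapsto Xe$ induces a Serre quotient functor $\cH'\to\cH$.
\end{corollary}

\begin{proof}
Write $\cH=\cH_T$ with $T$ basic. By Theorem \ref{main}, $T$ is a summand of some $M\sim B$. Let $f\in\End(M)$ be the corresponding idempotent. We have $\Hom^*_A(T,Xe)=\Hom^*_B(T,X)$. Hence $X\mapsto Xe$ sends $\cH':=\cH_M$ to $\cH_T$, and is identified with the Serre quotient functor $(-)f:\modu\End(M)\to\modu f\End(M)f$.
\end{proof}

\section{Stable transitivity with a fixed complement}\label{sec:fixed}

Let $\cE$ be a category with a full exceptional sequence. For full exceptional sequences $\bE,\bE'$ in $\cE$, we write $\bE\approx\bE'$ if some exceptional extension of $\cE$ has full exceptional sequences $(\bE,\bG)\sim(\bE',\bG)$ with the same $\bG$.

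An object $Z\in\cE$ is \emph{spherical} if $\dim\Hom^*(Z,Z)=2$ and the composition
\begin{equation}\label{pairing}
\Hom^*(E,Z)\otimes\Hom^*(Z,E)\to\Hom^*(Z,Z)/k1_Z
\end{equation}
is a perfect pairing for every $E\in\cE$. The associated \emph{spherical twist} is the autoequivalence given by $\Phi_Z(E)=\cone(\Hom^*(Z,E)\otimes Z\to E)$ \cite{ST}.

Theorem \ref{fixed} will be deduced from the following statement.

\begin{theorem}\label{fixed exc}
If $\Phi$ belongs to the group of autoequivalences of $\cE$ generated by spherical twists and commutators, then $\Phi\bE\approx\bE$ for every full exceptional sequence $\bE$.
\end{theorem}

We prepare three lemmas.

\begin{lemma}\label{equivalence}
$\approx$ is an equivalence relation.
\end{lemma}

\begin{proof}
Only transitivity needs an argument. Suppose that $(\bE,\bG)\sim(\bE',\bG)$ in $\cG$ and $(\bE',\bG')\sim(\bE'',\bG')$ in $\cG'$. Glue $\cE$ to $\thick\bG\times\thick\bG'$ along the two given bimodules. The resulting category contains $\cG$ and $\cG'$, and in it $\bG$ and $\bG'$ are mutually orthogonal. Hence
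\[(\bE,\bG,\bG')\sim(\bE',\bG,\bG')\sim(\bE',\bG',\bG)\sim(\bE'',\bG',\bG)\sim(\bE'',\bG,\bG').\qedhere\]
\end{proof}

\begin{lemma}\label{twist}
Let $Z\in\cE$ be spherical, and let $\cG$ be glued from $\cE$ and an exceptional object $G$ along the module represented by $Z$. Then $(\bE,G)\sim(\Phi_Z\bE,G)$ for every full exceptional sequence $\bE$ in $\cE$.
\end{lemma}

\begin{proof}
There is a morphism $Z\to G$ inducing $\Hom^*(E,Z)\simeq\Hom^*(E,G)$ for all $E\in\cE$. Its cone $G'$ is $L_{\bE}G$. Since $\Hom^*(G,\cE)=0$, the morphism $G'\to Z[1]$ induces
\begin{equation}\label{G'}
\Hom^*(Z[1],E)\simeq\Hom^*(G',E)\qquad(E\in\cE).
\end{equation}
Applying $\Hom^*(-,G)$ to the triangle $Z\to G\to G'\to Z[1]$ identifies $\Hom^*(G',G)$ with $\Hom^*(Z,Z)/k1_Z$ up to a shift. Under these identifications, the composition
\[\Hom^*(E,G)\otimes\Hom^*(G',E)\to\Hom^*(G',G)\]
is the perfect pairing \eqref{pairing}. Therefore $\Hom^*(L_{G'}E,G)=0$ for all $E\in\cE$.

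Put $\bE_1:=L_{G'}\bE$. By \eqref{block} we have
\[(\bE,G)\sim(G',\bE)\sim(\bE_1,G')\sim(L_{\bE_1}G',\bE_1).\]
The exceptional object $G$ satisfies $\Hom^*(\bE_1,G)=0$. So it lies in $\thick(L_{\bE_1}G')$, and is a shift of $L_{\bE_1}G'$. Thus $(\bE,G)\sim(G,\bE_1)\sim(L_G\bE_1,G)$.

The triangle functor $L_G$ is the identity on $\cE$ and turns $G'\to Z[1]$ into an isomorphism. By \eqref{G'}, it therefore sends $L_{G'}E$ to the cone of the evaluation $\Hom^*(Z[1],E)\otimes Z[1]\to E$. This cone is $\Phi_Z(E)$, so $L_G\bE_1\simeq\Phi_Z\bE$.
\end{proof}

\begin{lemma}\label{commutator}
For autoequivalences $\Phi,\Psi$ of $\cE$ and a full exceptional sequence $\bE$, we have $\Phi\Psi\Phi^{-1}\Psi^{-1}\bE\approx\bE$.
\end{lemma}

\begin{proof}
Take five copies $\cE_1,\ldots,\cE_5$ of $\cE$. For $u\in\{1,2\}$ and $v\in\{3,4,5\}$, define $\Theta_{uv}$ by $\Theta_{24}:=\Phi$, $\Theta_{25}:=\Psi$, and $\Theta_{uv}:=1$ otherwise. Glue $\cE_1\times\cE_2$ to $\cE_3\times\cE_4\times\cE_5$ along the bimodule with components $\cE(\Theta_{uv}-,-)$. This is an exceptional extension of $\cE_1$. Any five full exceptional sequences of $\cE$, placed in the five copies, give a full exceptional sequence $(\bX_1,\ldots,\bX_5)$ in it. We call an operation on such quintuples \emph{allowed} if it always preserves the class under $\sim$.

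The copies $\cE_1,\cE_2$ are mutually orthogonal, and so are $\cE_3,\cE_4,\cE_5$. Hence for any $u,v$ as above, the blocks $\bX_u$ and $\bX_v$ can be made adjacent. They generate a category equivalent to $\cG(\cE,\cE)$, in which $\cE_u$ is embedded by $c\circ\Theta_{uv}$ and $\cE_v$ by $b$. By \eqref{swap}, the operation
\[(\bX_u,\bX_v)\mapsto(\Theta_{uv}^{-1}\bX_v,\Theta_{uv}\bX_u)\]
is allowed.

The pairs $(1,3),(1,4),(1,5),(2,3)$ give transpositions which generate the symmetric group, so all permutations are allowed. Combining permutations with the pairs $(2,4)$ and $(2,5)$, we see that the componentwise operations $(\Phi,\Phi^{-1},1,1,1)$ and $(\Psi,1,\Psi^{-1},1,1)$ are allowed. Their commutator is $(\Phi\Psi\Phi^{-1}\Psi^{-1},1,1,1,1)$. Applying it to $(\bE,\ldots,\bE)$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fixed exc}]
By Lemma \ref{equivalence}, the autoequivalences $\Phi$ such that $\Phi\bE\approx\bE$ for all $\bE$ form a group. It contains the spherical twists by Lemma \ref{twist} and the commutators by Lemma \ref{commutator}.
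\end{proof}

\begin{proof}[Proof of Theorem \ref{fixed}]
By Proposition \ref{qh} we can choose $\bE$ with $A\in[\bE]$. Then $\Phi(A)\in[\Phi\bE]$. Theorem \ref{fixed exc} gives $(\bE,\bG)\sim(\Phi\bE,\bG)$ in some exceptional extension of $\per A$. By Proposition \ref{realize} and Lemma \ref{braid}, there is an iterated one-point extension $B$ of $A$ with
\[B\in[\bE,\bG,\bH]=[\Phi\bE,\bG,\bH].\]
Let $Y$ be a silting object of $\thick(\bG,\bH)$ which is a sum of shifts of the terms. By Lemma \ref{lift}(b), both $A\oplus Y[m]$ and $\Phi(A)\oplus Y[m]$ lie in this class for $m\gg0$.
\end{proof}

\begin{example}\label{dugas}
Let $n\ge4$ be even, and let $A$ be given by the quiver $1\rightrightarrows2\rightrightarrows\cdots\rightrightarrows n$, with arrows $x,y$ at each step and relations $x^2=y^2=0$. Dugas \cite{D} showed that the module $Z=e_1A/e_1yA$ is spherical, and that no two of the tilting complexes $\Phi_Z^j(A)$, $j\in\mathbb Z$, are related by mutations, irreducible or not.

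Let $B:=A[Z]$, with new projective module $P$. Then $\per B$ is the category $\cG$ of Lemma \ref{twist}, with $G=P$. By \eqref{onepoint} and Lemmas \ref{twist}, \ref{braid} and \ref{lift}(b), for every $j$ we have
\[\Phi_Z^j(A)\oplus P[m]\sim B\qquad(m\gg0).\]
So a single new vertex makes all these complexes reachable.

The obstruction in \cite{D} is that mutation preserves invariance of each summand under the automorphism interchanging $x$ and $y$, while $\Phi_Z(A)$ is not invariant. The same argument applies to any algebra $B$ with $eBe=A$ to which this automorphism extends fixing all vertices. Thus the algebra in Theorem \ref{main} must in general break the symmetries of $A$.
\end{example}

\end{document}
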